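\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{remar}[theor]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Dijkgraaf-Witten invariants from the sphere and the torus]{Dijkgraaf-Witten invariants of surfaces from the sphere and the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's formula for the Dijkgraaf-Witten invariants of surfaces and of his integrality theorem. Each block of the twisted group algebra contributes a geometric progression in the genus, and the first two terms of this progression are found by counting dimensions. The proof uses neither state sums nor character theory and works in every characteristic not dividing the order of the group.

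{\bf AMS Classification} 57R56, 20C25

{\bf Keywords:} Dijkgraaf-Witten invariants, twisted group algebras, commutators
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

The invariants of Dijkgraaf and Witten \cite{dw} are weighted counts of homomorphisms from the fundamental group of a manifold to a finite group. Throughout the paper, $G$ is a group of finite order $n$ and $F$ is a field in which $n$ is invertible. Let $M$ be a closed connected oriented surface with fundamental group $\pi$. A homomorphism $\gamma:\pi\to G$ is induced by a map $f_\gamma:M\to K(G,1)$, which it determines up to homotopy. The invariant attached to a class $\alpha\in H^2(G;F^*)$ is
\begin{equation}\label{def}
Z_\alpha(M)=\frac1n\sum_{\gamma\in\Hom(\pi,G)}w(\gamma)\in F,
\qquad\text{where}\quad w(\gamma)=\langle f_\gamma^*\alpha,[M]\rangle\in F^* .
\end{equation}
Our aim is to simplify the proofs of the following two theorems of Turaev \cite{tu}.

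\begin{theor}\label{th1}
If $F$ has characteristic $0$ and $M$ has positive genus, then $Z_\alpha(M)$ is a positive integer. If $F$ has characteristic $p>0$, then $Z_\alpha(M)$ belongs to the prime field $\ZZ/p\ZZ\subset F$, whatever the genus.
\end{theor}

The second and main theorem evaluates $Z_\alpha(M)$. Write $\alpha=[c]$, where $c:G\times G\to F^*$ is a 2-cocycle, normalized by $c(g,1)=c(1,g)=1$. A {\it $c$-representation} of $G$ on a finite-dimensional $F$-vector space $W$ is a map $\rho:G\to GL(W)$ satisfying $\rho(gh)=c(g,h)\rho(g)\rho(h)$ for all $g,h\in G$. Irreducibility and equivalence are defined as for linear representations. We write $\widehat G_c$ for the set of irreducible $c$-representations up to equivalence, and $\chi(M)$ for the Euler characteristic.

\begin{theor}\label{th2}
If $F$ is algebraically closed, then $\widehat G_c$ is finite, the dimensions of its elements are invertible in $F$, and for every closed connected oriented surface $M$,
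\begin{equation}\label{main}
Z_{[c]}(M)=\sum_{\rho\in\widehat G_c}\Bigl(\frac{n}{\dim\rho}\Bigr)^{-\chi(M)}\quad\text{in }F.
\end{equation}
\end{theor}

For $c=1$ and $F=\CC$, this is the formula of Frobenius and Mednykh \cite{me}. Its classical proof, reproduced in \cite{my}, expands the sum of all commutators of $G$ in irreducible characters by means of the orthogonality relations. Snyder \cite{sn} proved it using state sums on triangulations. Turaev's proof of \eqref{main} also uses state sums, and he derives Theorem \ref{th1} by quoting the fact that $\dim\rho$ divides $n$. Khoi \cite{kh} later gave an elementary proof. As I recall, it follows the classical argument with projective characters, but I have not been able to consult that paper again. Over $\CC$, the formula is also treated by Young \cite{yo} within topological field theory, and by Gardiner and Megas \cite[Section 2.4]{gm} through Schur covering groups.

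Our proof starts, as the classical one does, from the sum of all commutators. This shows that $Z_{[c]}(M)$, as a function of the genus, is a sum of geometric progressions, one for each block $B$ of the twisted group algebra. The simplification is that their ratios need not be computed by representation theory. The term of genus $0$ is $n^{-2}\dim B$, and the term of genus $1$ is the dimension of the center of $B$. For the algebra of $d\times d$ matrices these terms are $d^2/n^2$ and $1$, so the ratio is $n^2/d^2$, and \eqref{main} follows. The only result on representations that we need is Wedderburn's structure theorem. Characters, orthogonality relations, covering groups and the invariance of state sums all drop out. The facts that $\dim\rho$ is invertible in $F$ and, in characteristic $0$, divides $n$ are obtained along the way.

I claim no novelty for the separate ingredients. The geometric progressions and the interpretation of the torus as a dimension are familiar from 2-dimensional topological field theory, where the sum of commutators appears as the handle element, cf.\ \cite{ko}. The trace of an averaging operator, on which Lemma \ref{le2} rests, is the usual way to prove Burnside's orbit-counting lemma.

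Section \ref{se2} expresses $Z_{[c]}(M)$ through commutators, and Section \ref{se3} proves both theorems. In Section \ref{se4} the same method gives Turaev's formula for non-orientable surfaces.

\section{Surfaces and products of commutators}\label{se2}

Let $A$ be the $F$-algebra with basis $\{u_g\}_{g\in G}$ and multiplication determined by
\begin{equation}\label{mult}
u_{gh}=c(g,h)\,u_gu_h .
\end{equation}
It is associative because $c$ is a cocycle. Its unit is $u_1=1$, each $u_g$ is invertible, and its finite-dimensional modules are exactly the $c$-representations of $G$. Let $C$ be the center of $A$, and let $\tau(x)\in F$ be the coefficient of $u_1$ in $x\in A$. Writing $[x,y]=xyx^{-1}y^{-1}$, set
$$H=\sum_{a,b\in G}[u_a,u_b].$$
Scalar factors cancel in a commutator, so $u_g[u_a,u_b]u_g^{-1}=[u_{gag^{-1}},u_{gbg^{-1}}]$. Hence $H\in C$.

\begin{lemma}\label{le1}
If $M$ has genus $k\geq0$, then $Z_{[c]}(M)=n^{-1}\tau(H^k)$.
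\end{lemma}

\begin{proof}
For $k=0$ both sides equal $n^{-1}$. For $k\geq1$, present $M$ as a polygon with corners $P_0,P_1,\dots,P_m=P_0$ and sides glued according to the word
$$r=[a_1,b_1]\cdots[a_k,b_k]=x_1^{s_1}\cdots x_m^{s_m}.$$
Here $m=4k$, each $x_j$ is one of the generators $a_i,b_i$, and $s_j=\pm1$. Since $r^{-1}$ is a word of the same form, we may assume that the corners are numbered against the orientation of the boundary.

Assign elements of $G$ to the $2k$ generators, and let $g_j$ be the element assigned to $x_j$. By definition, $H^k$ is the sum of the products $U=u_{g_1}^{s_1}\cdots u_{g_m}^{s_m}$ over all assignments. Put $h_j=g_1^{s_1}\cdots g_j^{s_j}$, with $h_0=1$. Then $U$ is a multiple of $u_{h_m}$, so $\tau(U)=0$ unless $h_m=1$, that is, unless the assignment defines a homomorphism $\gamma:\pi\to G$. It remains to show that in this case $U=w(\gamma)$.

In the standard model of $K(G,1)$, see \cite[Example 1B.7]{ha}, there is a loop $[g]$ for each $g\in G$. For each pair $g,h$ there is a triangle $[g|h]$, whose edges $01$, $12$, $02$ are $[g]$, $[h]$, $[gh]$ and on which $c$ takes the value $c(g,h)$. Cut the polygon into the triangles $OP_{j-1}P_j$, where $O$ is its center, and map them linearly as follows:
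$$(O,P_{j-1},P_j)\to[h_{j-1}|g_j]\ \text{ if } s_j=1,\qquad
(O,P_j,P_{j-1})\to[h_j|g_j]\ \text{ if } s_j=-1 .$$
Each radius $OP_j$ goes to $[h_j]$ and each side $x_j$ goes to $[g_j]$. So these maps fit together to a map $M\to K(G,1)$ inducing $\gamma$. With the indicated order of vertices, the $j$-th triangle enters the fundamental cycle with sign $-s_j$. Thus $w(\gamma)=\prod_jc_j^{-s_j}$, where $c_j$ is the value of $c$ on the image of this triangle. On the other hand, for either sign $s_j$, Formula \eqref{mult} reads
$$u_{h_{j-1}}u_{g_j}^{s_j}=c_j^{-s_j}u_{h_j}.$$
Applying this for $j=1,\dots,m$ and using $u_{h_0}=u_{h_m}=1$, we get $U=w(\gamma)$.
\end{proof}

\section{Traces in twisted group algebras}\label{se3}

The coefficient of $u_b$ in $x\in A$ is $\tau(xu_b^{-1})$. Hence every linear map $\varphi:A\to A$ has trace
\begin{equation}\label{tr}
\Tr\varphi=\sum_{b\in G}\tau\bigl(\varphi(u_b)\,u_b^{-1}\bigr).
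\end{equation}
Let $\Tr_A(z)$ and $\Tr_C(z)$ denote the traces of left multiplication by $z$ on $A$ and on $C$.

\begin{lemma}\label{le2}
We have $\Tr_A(z)=n\,\tau(z)$ for $z\in A$, and $\Tr_C(z)=n^{-1}\tau(zH)$ for $z\in C$.
\end{lemma}

\begin{proof}
For the first equality, apply \eqref{tr} to $\varphi(x)=zx$. For the second, apply it to $\varphi(x)=n^{-1}z\sum_{a\in G}u_axu_a^{-1}$, which gives $\Tr\varphi=n^{-1}\tau(zH)$. Conjugation by $u_g$ permutes the terms $u_axu_a^{-1}$, so $\varphi$ maps $A$ into $C$. On $C$ it is multiplication by $z$. Therefore $\Tr\varphi=\Tr_C(z)$.
\end{proof}

We use Wedderburn's theorem in the following form, see \cite[Chapter IV]{cr}. If a finite-dimensional algebra over an algebraically closed field $F$ has no non-zero nilpotent ideals, then it has finitely many simple modules $W$ up to isomorphism, and its action on them identifies it with $\prod_W\End_F(W)$.

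\begin{proof}[Proof of Theorem \ref{th2}]
If $x$ lies in a nilpotent ideal of $A$, then $n\,\tau(xu_b^{-1})=\Tr_A(xu_b^{-1})=0$ for all $b$, so $x=0$. By Wedderburn's theorem, $\widehat G_c$ is finite and $A$ is a product of matrix algebras, one of size $d_\rho=\dim\rho$ for each $\rho\in\widehat G_c$. Let $e_\rho$ be the unit of this factor. Then $\dim e_\rho A=d_\rho^2$ and $\dim e_\rho C=1$. In particular, $e_\rho H=\lambda_\rho e_\rho$ for some $\lambda_\rho\in F$. For $z=e_\rho$, Lemma \ref{le2} says that
\begin{equation}\label{two}
d_\rho^2=n\,\tau(e_\rho)\qquad\text{and}\qquad 1=n^{-1}\lambda_\rho\,\tau(e_\rho).
\end{equation}
Thus $\lambda_\rho d_\rho^2=n^2$. So $d_\rho$ is invertible in $F$ and $\lambda_\rho=(n/d_\rho)^2$. By Lemma \ref{le1} and \eqref{two}, for $M$ of genus $k$,
\[
Z_{[c]}(M)=\sum_\rho n^{-1}\lambda_\rho^k\,\tau(e_\rho)=\sum_\rho\lambda_\rho^{k-1}=\sum_\rho(n/d_\rho)^{2k-2}.\qedhere
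\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Enlarging $F$ does not affect \eqref{def}, so we may take $F$ algebraically closed. Formula \eqref{main} then shows that $Z_\alpha(M)$ lies in the prime field, which settles the case $p>0$. In characteristic $0$, it suffices to show that the positive rational numbers $\lambda_\rho=(n/d_\rho)^2$ are algebraic integers.

We use Schur's normalization by determinants. Let $\Gamma$ be the group of those elements $tu_g$, with $t\in F^*$ and $g\in G$, whose left multiplication on $A$ has determinant $1$. For each $g$ there are exactly $n$ such $t$. So $\Gamma$ is finite, and it contains every $[u_a,u_b]$ because scalars cancel in commutators. The ring $\ZZ[H]$ therefore lies in the finitely generated additive group spanned by $\Gamma$. Hence $H$ is a root of a monic polynomial over $\ZZ$, and so are its eigenvalues $\lambda_\rho$.
\end{proof}

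\begin{remar}
Turaev \cite{tu} raised the question of proving Theorem \ref{th1} without quantum topology. One can even do without representations and Wedderburn's theorem. Take $F$ algebraically closed, and let $\lambda$ run over the eigenvalues of multiplication by $H$ on $A$. The projection onto the generalized eigenspace of $\lambda$ is multiplication by a non-zero idempotent $e_\lambda\in F[H]\subset C$. Lemmas \ref{le1} and \ref{le2} give
$$Z_{[c]}(M)=n^{-2}\sum_\lambda\lambda^k\dim e_\lambda A,\qquad
\lambda\dim e_\lambda A=\Tr_A(e_\lambda H)=n^2\dim e_\lambda C .$$
So $\lambda$ lies in the prime field whenever $\dim e_\lambda A\neq0$ in $F$, and hence $Z_{[c]}(M)$ lies in the prime field. In characteristic $0$, every $\lambda$ is a positive rational number and, as shown above, an algebraic integer. Therefore $Z_{[c]}(M)=\sum_\lambda\lambda^{k-1}\dim e_\lambda C$ is a positive integer for $k\geq1$.
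\end{remar}

\section{The non-orientable case}\label{se4}

Now let $M$ be the connected sum of $k\geq1$ projective planes, so that $\chi(M)=2-k$. Let $c$ be a normalized 2-cocycle with values in the two-element group $\{\pm1\}$. The fundamental class modulo $2$ defines weights $w(\gamma)=\pm1$, and \eqref{def} defines $Z_{[c]}(M)\in n^{-1}\ZZ$. We regard this number and the values of $c$ as elements of $F$, which we assume to be algebraically closed.

By Schur's lemma, a non-degenerate bilinear form invariant under $\rho\in\widehat G_c$ is unique up to a scalar, and so is symmetric or skew-symmetric. Put $\varepsilon_\rho=1$ or $\varepsilon_\rho=-1$ in $F$ accordingly, and put $\varepsilon_\rho=0$ if there is no such form. The next theorem is due to Turaev \cite{tu}, and for $c=1$, $F=\CC$ to Frobenius and Schur (see \cite{my}).

\begin{theor}\label{th3}
Under these assumptions,
$$Z_{[c]}(M)=\sum_{\rho\in\widehat G_c}\varepsilon_\rho^{\,k}\,\Bigl(\frac n{\dim\rho}\Bigr)^{-\chi(M)}.$$
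\end{theor}

The projective plane now takes the place of the torus. We use the well-known idea of reading $\varepsilon_\rho$ from the trace of the inversion, cf.\ \cite{lm}.

\begin{proof}
Set $K=\sum_{a\in G}u_a^2$. Since $u_gu_au_g^{-1}=\pm u_{gag^{-1}}$ and $u_a^{-1}=\pm u_{a^{-1}}$, the element $K$ is central and equals $\sum_au_a^{-2}$. The proof of Lemma \ref{le1} applies to the word $a_1^2\cdots a_k^2$. Here all $s_j=1$, all $c_j=\pm1$, and the sum of the triangles is the fundamental cycle modulo $2$, so orientations play no role. It gives $Z_{[c]}(M)=n^{-1}\tau(K^k)$.

Define a linear map $x\mapsto x^*$ on $A$ by $u_g^*=u_g^{-1}$. It restricts to the inversion of the group $\{\pm u_g\}_{g\in G}$. Hence it is an anti-automorphism of $A$, and it permutes the idempotents $e_\rho$. Fix $\rho$ and drop it from the subscripts. By \eqref{tr}, the map $\varphi(x)=ex^*$ has trace $\tau(eK)$. We claim that this trace is $\varepsilon d$. It may be computed on $eA$, which contains the image of $\varphi$.

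If $e^*\neq e$, then $\varphi$ vanishes on $eA$. An invariant form for $\rho$ satisfies $\langle v,v'\rangle=\langle ev,v'\rangle=\langle v,e^*v'\rangle=0$, so $\varepsilon=0$ as well.

If $e^*=e$, then $*$ is an anti-automorphism of the matrix algebra $eA$. All $F$-algebra automorphisms of a matrix algebra are inner (the Skolem-Noether theorem). So $x^*=Q^{-1}x^tQ$ on $eA$ for some invertible matrix $Q$, where $t$ denotes transposition. For $x=\rho(g)$ this gives $\rho(g)^tQ\rho(g)=Q$. Thus $Q$ is the matrix of an invariant form, and $Q^t=\varepsilon Q$. Then $Qx^*=\varepsilon(Qx)^t$, so $\varphi$ on $eA$ is conjugate to $\varepsilon$ times the transposition. Transposition has trace $d$, and the claim follows.

Write $eK=\mu e$ with $\mu\in F$. We have shown that $\mu\,\tau(e)=\varepsilon d$, while $\tau(e)=d^2/n$ by \eqref{two}. Hence $\mu=\varepsilon n/d$, and the contribution of $\rho$ to $n^{-1}\tau(K^k)$ is $n^{-1}\mu^k\tau(e)=\varepsilon^k(n/d)^{k-2}$.
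\end{proof}

\begin{remar}
In characteristic $0$, we saw that $(n/d_\rho)^2$ is an integer, and hence so is $n/d_\rho$. Theorem \ref{th3} therefore shows that $Z_{[c]}(M)$ is an integer for $k\geq2$, and that it is non-negative for even $k$. Corollary 4.2 of the preprint version of \cite{tu} asserts non-negativity for all $k\geq2$, but this can fail for odd $k$. Take $G=(\ZZ/2\ZZ)^2$, and choose $c$ so that the $u_g$ multiply as the quaternions $1,\mathbf i,\mathbf j,\mathbf k$. Then $K=-2$, and for $k=3$ we get $Z_{[c]}(M)=(-2)^3/4=-2$.
\end{remar}

\end{document}
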